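\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\bar{\mathbf n}}
\newcommand{\Zp}{Z^K_\perp}
\DeclareMathOperator{\dist}{dist}

\title{Mutant invasion along a resident limit cycle:\\ a short martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the fate of a mutant in an oscillating community be found without coupling it to a branching process? Billiard, Mian, Smadi and T\'obi\'as recently determined the invasion probability and the invasion time of one individual introduced among residents that follow a stable hyperbolic limit cycle. We give a shorter proof of their theorem. It rests on a bounded martingale, obtained by solving Kendall's Riccati equation forward in time along the random rates that the mutant actually experiences. This martingale is exact whatever the feedback of the mutant on the residents. Two choices of its initial value give the extinction probability, the growth of a surviving mutant, and Kendall's formula itself. For an invasion threshold $\eps K$, where $K$ is the carrying capacity, the error in the theorem drops from $O(\sqrt\eps)$ to $O(\eps)$. An explicit example shows that this order is optimal.
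\end{abstract}

\section{Introduction}

Predation and competition can keep the abundances of interacting species oscillating in a constant habitat \cite{Turchin}. A new type that enters such a community meets good and bad periods in turn. It also starts from very few individuals, so it may be lost by chance even when it is favoured on average. One would like to know how likely it is to become common, and how long this takes.

Three lines of work bear on these questions. The first is deterministic, and measures the fitness of a rare type by the time average of its growth rate \cite{MNG,FG}. The second is stochastic, with residents at equilibrium. There Champagnat \cite{Champagnat} obtained the invasion probability and time by enclosing the mutant population between two branching processes; finer couplings are constructed in \cite{BHKK,BEM}. The third lets the rates vary in time according to an external schedule \cite{UH,CG,EK}.

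Billiard, Mian, Smadi and T\'obi\'as \cite{BMST} treated oscillations produced by the residents themselves. After controlling the residents, they couple the mutant with two periodic branching processes up to an intermediate time. They compare the iterated generating functions of these processes, and use Kendall's explicit law \cite{Kendall} to show that the mutant is then either extinct or above an intermediate level. A second moment estimate carries it from that level to a macroscopic size. This is the only earlier proof of their theorem that we know.

In the present paper all these steps on the mutant are replaced by one identity. Let $N$ be a birth and death process with $N_0=1$ and with individual birth and death rates $\beta_t$ and $\mu_t$. The rates may depend in any way on the past of the whole community. If
\[
  \dot q_t=(1-q_t)(\beta_tq_t-\mu_t),
\]
then $q_t^{N_t}$ has no drift. This equation is usually solved backward from a terminal value. That requires knowledge of the future rates, which is not available when the mutant acts on its environment. We solve it forward from a deterministic initial value, so that $q$ is adapted. If $q_0$ is slightly below the expected extinction probability, then $q$ hits $0$, and optional stopping bounds the probability of extinction from below. If $q_0$ is slightly above, then $q$ tends to $1$ exponentially fast, and optional stopping bounds the probability of exponential growth from below. The two bounds add up to almost one, which determines both probabilities.

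Several ingredients come from earlier work. The Riccati equation and its linearisation go back to Kendall \cite{Kendall}. Martingales built on the backward equation, conditionally on an exogenous environment, are standard for continuous-state branching processes \cite{BPS,CP}; our identity is an elementary forward variant of them. Our control of the residents follows the plan of \cite{BMST}, namely a fluid estimate on a bounded time window followed by contraction towards the cycle. We shorten it by truncating the rates and by using the exponential martingale, as in \cite{DN}. The averaging of the growth rate over a period and the martingale $M$ below are also used in \cite{BMST}. Exponential bounds on the escape from a limit cycle were obtained before by Bressloff and MacLaurin \cite{BM} for reaction networks. No result of these papers is assumed here.

We describe the model in Section~\ref{sec:model} and state the results in Section~\ref{sec:results}. Section~\ref{sec:example} presents a solvable example, and Section~\ref{sec:proof} contains the proofs.

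\section{Model}\label{sec:model}

The model is that of \cite{BMST}. Types $1,\dots,D-1$ are residents and type $D$ is the mutant. The vector $\mathbf N^K=(N_1^K,\dots,N_D^K)$ of population sizes is a Markov chain on $\N^D$ with transitions
\[
  \mathbf N^K\to\mathbf N^K+e_i\ \text{ at rate }N_i^Kb_i(\mathbf N^K/K),
  \qquad
  \mathbf N^K\to\mathbf N^K-e_i\ \text{ at rate }N_i^Kd_i(\mathbf N^K/K),
\]
where $b_i,d_i\colon\R_+^D\to\R_+$ are of class $\mathcal C^1$. Put $\mathbf Z^K=\mathbf N^K/K$, let $\Zp$ be its first $D-1$ coordinates, and let $\rho_D=b_D-d_D$. We write $\P_x$ for the law of the process started from $\mathbf Z^K(0)=(x,1/K)$. Here $Kx$ is always understood to have integer coordinates.

Let $n^x$ be the solution, started at $x$, of the resident system
\begin{equation}\label{eq:ode}
  \dot n=\mathbf r(n),\qquad r_i(x)=x_i\bigl(b_i(x,0)-d_i(x,0)\bigr),\quad 1\le i\le D-1 .
\end{equation}
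We assume that \eqref{eq:ode} has a periodic solution $\nb$ in the open positive orthant, with minimal period $T>0$. We also assume that this cycle is stable and hyperbolic: the derivative of its Poincar\'e map has spectral radius less than one. With $\|\cdot\|$ the sup norm, we set
\[
  \dist(x)=\min_t\|x-\nb(t)\|,\qquad \B_\alpha=\{x:\dist(x)<\alpha\}.
\]

\section{Results}\label{sec:results}

Every $x$ near the cycle has an asymptotic phase. This is the unique $\Theta(x)\in\R/T\Z$ such that $n^x(t)-\nb(t+\Theta(x))\to0$ as $t\to\infty$ (see Lemma~\ref{lem:phase}). The invasion fitness is
\begin{equation}\label{eq:fitness}
  f=\frac1T\int_0^T\rho_D\bigl(\nb(\theta+s),0\bigr)\,ds,
\end{equation}
which does not depend on $\theta$. Let $P_D^\theta$ be the linear birth and death process started from one individual, with individual rates $b_D(\nb(\theta+t),0)$ and $d_D(\nb(\theta+t),0)$ at time $t$. Let $p_D(\theta)$ be its extinction probability. Finally, set $T_a^K=\inf\{t>0:N_D^K(t)=\lfloor aK\rfloor\}$.

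\begin{theorem}\label{thm}
There are $\eps_0\in(0,1)$ and constants $C_*,c_*,\tilde C,C_{**}\in(0,\infty)$ with the following properties for all $0<\eps\le\eps_0$.

$(i)$ Let $0<C<\infty$ and $\tau_K=T_\eps^K\wedge C\ln K$. For $K$ large enough and all $x\in\B_\eps$, the following holds with $\P_x$-probability at least
\[
  1-\frac{8(D-1)}T\,C\ln K\,e^{-c_*K\eps^2}.
\]
The residents satisfy $\Zp(t)\in\B_{C_*\eps}$ for all $t\le\tau_K$, and the phases $\theta_k=\Theta(\Zp(kT))$ satisfy
\[
  \sup_{0\le u\le T}\bigl\|\Zp(kT+u)-\nb(u+\theta_k)\bigr\|\le C_*\eps,
  \qquad |\theta_{k+1}-\theta_k|\le C_*\eps
\]
for all $k\in\N$ with $(k+1)T\le\tau_K$.

$(ii)$ If $f<0$, then
\[
  \lim_{K\to\infty}\ \inf_{x\in\B_\eps}\P_x\bigl(T_0^K\le\ln\ln K\bigr)=1 .
\]

$(iii)$ If $f>0$, then
\begin{gather}
  \limsup_{K\to\infty}\ \sup_{x\in\B_\eps}
  \bigl|\P_x(T_0^K<T_\eps^K)-p_D(\Theta(x))\bigr|\le C_{**}\eps,
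  \label{eq:ext}\\
  \limsup_{K\to\infty}\ \sup_{x\in\B_\eps}
  \Bigl|\P_x\Bigl(\frac{\ln K}{f+\tilde C\eps}<T_\eps^K<\frac{\ln K}{f-\tilde C\eps}\Bigr)
   -\bigl(1-p_D(\Theta(x))\bigr)\Bigr|\le C_{**}\eps .
  \label{eq:inv}
\end{gather}
\end{theorem}

This is \cite[Theorem 3.1]{BMST}, with $\eps$ in place of $\sqrt\eps$ on the right of \eqref{eq:ext} and \eqref{eq:inv}. Since $\eps<1$, it implies the original statement. The assumption made there that $d_D$ does not vanish identically on the cycle is not needed.

To express $p_D$, assume that $f>0$ and put, for $w\ge0$ and $x$ near the cycle,
\[
  \psi(w)=\frac w{1+w},\qquad
  W(x)=\int_0^\infty d_D\bigl(n^x(t),0\bigr)
       \exp\Bigl(-\int_0^t\rho_D\bigl(n^x(s),0\bigr)\,ds\Bigr)\,dt .
\]
The inner integral is $ft+O(1)$ by Lemma~\ref{lem:phase}, so $W(x)$ is finite.

\begin{proposition}[Kendall's formula]\label{prop:kendall}
If $f>0$, then $p_D(\theta)=\psi\bigl(W(\nb(\theta))\bigr)<1$ for every $\theta$.
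\end{proposition}

Summing over successive periods turns this into the formula of \cite[Proposition 3.2]{BMST}. Our argument also gives the exact limit of the extinction probability at fixed $\eps$. Thus the error in \eqref{eq:ext} is due only to the initial distance from the cycle.

\begin{corollary}\label{cor}
If $f>0$, $\eps\le\eps_0$ and $x_K\to x\in\B_\eps$, then $\P_{x_K}(T_0^K<T_\eps^K)\to\psi(W(x))$.
\end{corollary}

\section{Example}\label{sec:example}

We show that the order $\eps$ in \eqref{eq:ext} is optimal. Take $D=3$ and use polar coordinates $(\varrho,\phi)$ centred at $(2,2)$. Let $\mathbf r$ be a $\mathcal C^1$ vector field with compact support in the open quadrant, given near the circle $\varrho=1$ by $\dot\varrho=1-\varrho$, $\dot\phi=1$. It is realised by the resident rates $b_i(z)=c+r_i(z_1,z_2)/z_i$ and $d_i(z)=c$, with $c$ a large constant. The circle is a stable hyperbolic cycle of period $2\pi$, and $\Theta=\phi$.

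Give the mutant the rates $b_3(z)=1+z_1$ and $d_3(z)=z_1$, so that $\rho_3\equiv f=1$. For $x$ with polar coordinates $(1+h,\theta)$,
\[
  W(x)=\int_0^\infty\bigl(2+(1+he^{-t})\cos(\theta+t)\bigr)e^{-t}\,dt
      =2+\frac{\cos\theta-\sin\theta}2+h\,\frac{2\cos\theta-\sin\theta}5 .
\]
Choose $\theta=0$ and $h=\eps/2$. By Proposition~\ref{prop:kendall} and Corollary~\ref{cor}, the left-hand side of \eqref{eq:ext} is at least
\[
  \psi\Bigl(\frac52+\frac\eps5\Bigr)-\psi\Bigl(\frac52\Bigr)=\frac{4\eps}{7(35+2\eps)} .
\]

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We first follow the residents path by path (Proposition~\ref{prop:env}). We then turn this information into probabilities for the mutant (Lemma~\ref{lem:mart}). The constants implicit in $O(\cdot)$ depend only on the rates and on the cycle. Terms $o(1)$ tend to $0$ as $K\to\infty$ with $\eps$ fixed, uniformly in $x\in\B_\eps$. We decrease $\eps_0$ finitely many times.

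The only deterministic input is the classical asymptotic phase theorem \cite[Chapter IX]{Hartman}. We recall its proof to display the factor $\dist(x)$. No regularity of $\Theta$ will be needed.

\begin{lemma}[asymptotic phase]\label{lem:phase}
There are $\alpha,\lambda>0$, $C_\Phi\ge1$ and $\Theta\colon\B_\alpha\to\R/T\Z$ such that
\begin{equation}\label{eq:phase}
  \bigl\|n^x(t)-\nb(t+\Theta(x))\bigr\|\le C_\Phi e^{-\lambda t}\dist(x),
  \qquad x\in\B_\alpha,\ t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a transversal section through $x_0=\nb(0)$. The Poincar\'e map $P$ and the return time are $\mathcal C^1$, and $P$ is a contraction near $x_0$ in a suitable norm. So there is $\kappa\in(0,1)$ such that $\|P^k(y)-x_0\|=O(\kappa^kh)$ whenever $y\in\Sigma$ and $h=\|y-x_0\|$ is small. The successive return times $s_k$ of $n^y$ then satisfy $s_{k+1}-s_k-T=O(\kappa^kh)$. Summing, we find $\theta$ with $s_k+\theta-kT=O(\kappa^kh)$, whence $\|n^y(s_k)-\nb(s_k+\theta)\|=O(\kappa^kh)$. Gr\"onwall's lemma between returns gives $\|n^y(t)-\nb(t+\theta)\|=O(e^{-\lambda t}h)$ for some $\lambda>0$.

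By transversality, the solution from any $x$ near the cycle meets $\Sigma$ within time $3T$, at a point $y$ with $h=O(\dist(x))$. Gr\"onwall's lemma, run backward, extends the bound to this initial stretch.
\end{proof}

\paragraph{Truncation.}
Decrease $\alpha$ so that $\B_{C_\Phi\alpha}$ lies in a cube $Q=[0,\ell]^{D-1}$. By \eqref{eq:phase}, solutions started in $\B_\alpha$ stay in $Q$. Let $(X,N)$ be the chain started at $(x,1)$ with the following transitions, where $\zeta$ is the coordinatewise projection of $(X,N/K)$ onto $Q\times[0,\eps]$:
\begin{itemize}
\item for $i<D$, the $i$-th coordinate of $X$ jumps by $+1/K$ at rate $K\zeta_ib_i(\zeta)$, and by $-1/K$ at rate $K\zeta_id_i(\zeta)$;
\item $N$ jumps by $+1$ at rate $Nb_D(\zeta)$, and by $-1$ at rate $Nd_D(\zeta)$.
\end{itemize}
The rates grow at most linearly, so this chain does not explode. They are the rates of $(\Zp,N_D^K)$ on $Q\times[0,\eps K]$. We may therefore realise the two chains so that they are equal until they leave this box, and we write $\P$ for their joint law. The functions $b_i,d_i$ are bounded and Lipschitz on $Q\times[0,1]$, and
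\begin{equation}\label{eq:zeta}
  \|\zeta_t-(y,0)\|\le\|X_t-y\|+\eps,\qquad y\in Q,\ t\ge0 .
\end{equation}
We set $\beta_t=b_D(\zeta_t)$, $\mu_t=d_D(\zeta_t)$, and
\begin{equation}\label{eq:RAM}
  R_t=\int_0^t(\beta_s-\mu_s)\,ds,\qquad
  A_t=\int_0^t\mu_se^{-R_s}\,ds,\qquad
  M_t=N_te^{-R_t}.
\end{equation}

\begin{proposition}[control of the environment]\label{prop:env}
There is $c_*>0$ with the following property. For $\eps\le\eps_0$, $x\in\B_\eps$ and $H\ge T$, there is an event $\mathcal E$ with $\P(\mathcal E^c)\le4(D-1)(H/T)e^{-c_*K\eps^2}$ on which, for all $t\le H$, we have $X_t\in\B_\alpha$ and, with $\theta_k=\Theta(X_{kT})$,
\begin{align}
  &\dist(X_t)=O(\eps),\qquad
   \sup_{u\le T}\|X_{kT+u}-\nb(u+\theta_k)\|=O(\eps)\quad(kT\le H),\label{eq:tube}\\
  &|\theta_{k+1}-\theta_k|=O(\eps)\quad((k+1)T\le H),\label{eq:drift}\\
  &\|X_t-\nb(t+\theta_0)\|=O\bigl(\eps(1+t)\bigr),\qquad R_t=ft+O(1+\eps t).\label{eq:R}
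\end{align}
\end{proposition}

\begin{proof}
Fix a multiple $L$ of $T$ with $C_\Phi e^{-\lambda L}\le1/2$. Let $Y$ be the martingale part of $X$, and let $\mathcal E$ be the event that $\|Y_{kT+u}-Y_{kT}\|\le\eps$ for all $u\le L$ and all $k\in\N$ with $kT\le H$.

Each coordinate $Y^i$ has jumps $\pm1/K$, with total rate at most $K\Lambda$ for a constant $\Lambda$. Since $e^v-1-v\le v^2$ for $|v|\le1$, the process $\exp(\xi KY^i_t-\xi^2K\Lambda t)$ is a supermartingale when $|\xi|\le1$. Take $\xi=\pm\eps/(2\Lambda L)$. The maximal inequality gives, for every $s\ge0$,
\[
  \P\Bigl(\sup_{u\le L}|Y^i_{s+u}-Y^i_s|>\eps\Bigr)\le2e^{-c_*K\eps^2},
  \qquad c_*=\frac1{4\Lambda L}.
\]
There are $D-1$ values of $i$ and at most $2H/T$ values of $k$, which gives the bound on $\P(\mathcal E^c)$.

We now work on $\mathcal E$. Let $s=kT\le H$ and suppose that $X_s\in\B_\alpha$. By \eqref{eq:zeta}, the function $g(u)=\|X_{s+u}-n^{X_s}(u)\|$ satisfies $g(u)\le\eps+O(1)\int_0^u(g(v)+\eps)\,dv$ for $u\le L$. Gr\"onwall's lemma and \eqref{eq:phase} give a constant $C_0\ge1$ such that
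\begin{equation}\label{eq:window}
  \|X_{s+u}-\nb(u+\Theta(X_s))\|\le C_0\eps+C_\Phi e^{-\lambda u}\dist(X_s),
  \qquad u\le L .
\end{equation}
Put $C_1=(1+2C_\Phi)C_0$ and take $\eps_0<\alpha/C_1$. With $u=L$, \eqref{eq:window} shows by induction that $\dist(X_{jL})\le2C_0\eps$ for $jL\le H$. With $s=jL$ and $u\le L$, it then gives $\dist(X_t)\le C_1\eps<\alpha$ for all $t\le H$. So \eqref{eq:window} applies at every $s=kT\le H$, and \eqref{eq:tube} follows.

By \eqref{eq:tube}, both $\nb(\theta_k)$ and $\nb(\theta_{k+1})$ are within $O(\eps)$ of $X_{(k+1)T}$. The map $\nb$ is injective on $\R/T\Z$, of class $\mathcal C^1$, and has a nonvanishing derivative, so its inverse is Lipschitz. This proves \eqref{eq:drift}. Summing \eqref{eq:drift} and using \eqref{eq:tube} gives the first estimate in \eqref{eq:R}. Finally, by \eqref{eq:tube}, \eqref{eq:zeta} and \eqref{eq:fitness}, each complete period contributes $Tf+O(\eps)$ to $R_t$, and the last incomplete one contributes $O(1)$.
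\end{proof}

On $\mathcal E$ the process $X$ stays in $Q$ up to time $H$. As $N$ starts at $1$ and has jumps $\pm1$, it follows that, for $\eps K\ge2$,
\begin{equation}\label{eq:agree}
  (X_t,N_t)=\bigl(\Zp(t),N_D^K(t)\bigr)\quad\text{for all }t\le T_\eps^K\wedge H,\quad\text{on }\mathcal E .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm}$(i)$]
Take $H=C\ln K$ in Proposition~\ref{prop:env} and use \eqref{eq:agree}.
\end{proof}

The next lemma is the main step. It assumes no independence between the population and its rates.

\begin{lemma}[Kendall's formula with feedback]\label{lem:mart}
On a filtered probability space, let $\beta$ and $\mu$ be bounded, nonnegative, adapted c\`adl\`ag processes. Let $N$ be an adapted $\N$-valued process with $N_0=1$, which jumps by $+1$ and $-1$ with intensities $\beta_{t-}N_{t-}$ and $\mu_{t-}N_{t-}$. Define $R,A,M$ by \eqref{eq:RAM}.
\begin{enumerate}
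\item[(a)] For $a>0$, we have $\P(\sup_tM_t\ge a)\le1/a$.
\item[(b)] For real numbers $t,W\ge0$ and $\delta>0$, and with $\eta=\P(|A_t-W|>\delta)$,
\begin{equation}\label{eq:key}
  \psi(W)-\delta-\eta\ \le\ \P(N_t=0)\ \le\ \E\bigl[e^{-M_t/\delta}\bigr]\ \le\ \psi(W)+2\delta+\eta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The process $M$ has no drift. It is thus a nonnegative local martingale with $M_0=1$, and (a) is the maximal inequality.

For (b), fix $w>0$ and let $\sigma=\inf\{s:A_s=w\}$. For $s\le\sigma$, put
\[
  v_s=e^{R_s}(w-A_s)\ge0,\qquad q_s=\psi(v_s)\in[0,1).
\]
These processes are adapted and absolutely continuous. We have $\dot v=(\beta-\mu)v-\mu$, which is equivalent to $\dot q=(1-q)(\beta q-\mu)$. With the convention $0^0=1$, the process $q_s^{N_s}$ is constant once $N_s=0$. While $N_s\ge1$, its drift is
\[
  Nq^{N-1}\bigl[\dot q+\beta(q^2-q)+\mu(1-q)\bigr]=0 .
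\]
Hence $\Phi_s=q_{s\wedge\sigma}^{N_{s\wedge\sigma}}$ is a local martingale with values in $[0,1]$, and so
\begin{equation}\label{eq:identity}
  \E[\Phi_t]=\psi(w).
\end{equation}
We use this twice, together with the fact that $\psi$ is $1$-Lipschitz on $\R_+$.

The first inequality in \eqref{eq:key} is trivial if $W\le\delta$. Otherwise take $w=W-\delta$. On $\{A_t\ge w\}$ we have $\sigma\le t$ and $q_\sigma=0$, so $\Phi_t=\mathbf 1_{\{N_\sigma=0\}}\le\mathbf 1_{\{N_t=0\}}$. Then \eqref{eq:identity} gives $\psi(W)-\delta\le\P(N_t=0)+\eta$.

The second inequality holds because $M_t=0$ when $N_t=0$.

For the third, take $w=W+2\delta$. On $\{A_t\le W+\delta\}$ we have $\sigma>t$ and $v_t\ge\delta e^{R_t}$, so
\[
  \Phi_t=(1+1/v_t)^{-N_t}\ge e^{-N_t/v_t}\ge e^{-M_t/\delta}.
\]
Then \eqref{eq:identity} gives $\E[e^{-M_t/\delta}]\le\psi(W)+2\delta+\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kendall}]
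For the process $P_D^\theta$, the quantity $A_t$ is deterministic. Take $W=A_t$ in \eqref{eq:key}, so that $\eta=0$, and let $\delta\downarrow0$. This gives $\P(P_D^\theta(t)=0)=\psi(A_t)$. Now let $t\to\infty$.
\end{proof}

From now on $f\ne0$ and $H=2\ln K/|f|$. By \eqref{eq:R} there is a constant $C_2>0$ such that
\begin{equation}\label{eq:R2}
  |R_t-ft|\le C_2(1+\eps t),\qquad t\le H,\quad\text{on }\mathcal E .
\end{equation}
Set $\tilde C=2C_2$ and take $\eps_0\le|f|/(2\tilde C)$. Let $\mathcal G=\mathcal E\cap\{\sup_tM_t<\ln\ln K\}$. By Proposition~\ref{prop:env} and Lemma~\ref{lem:mart}(a), we have $\P(\mathcal G^c)=o(1)$. Moreover,
\begin{equation}\label{eq:upper}
  N_t\le e^{C_2}(\ln\ln K)\,e^{(f+C_2\eps)t},\qquad t\le H,\quad\text{on }\mathcal G .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm}$(ii)$]
Here $f+C_2\eps\le f/2<0$. For large $K$, the bound in \eqref{eq:upper} is less than $\lfloor\eps K\rfloor$ for all $t$, and less than $1$ at $t=\ln\ln K\le H$. By \eqref{eq:agree}, $T_0^K\le\ln\ln K$ on $\mathcal G$.
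\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}$(iii)$]
Let $t_\pm=\ln K/(f\mp\tilde C\eps)$, so that $t_-<t_+\le H$. The two events of interest are
\[
  F_0=\{T_0^K<T_\eps^K\},\qquad F_1=\{t_-<T_\eps^K<t_+\}.
\]
They are disjoint, because $0$ is absorbing for $N_D^K$. Put $W=W(\nb(\theta_0))$, where $\theta_0=\Theta(x)$. By Proposition~\ref{prop:kendall}, $\psi(W)=p_D(\Theta(x))$.

\medskip\noindent\textbf{(1) The integral $A$ is close to $W$.}
Let $\bar\beta,\bar\mu,\bar R$ be the analogues of $\beta,\mu,R$ for $P_D^{\theta_0}$, so that $W=\int_0^\infty\bar\mu_se^{-\bar R_s}\,ds$. On $\mathcal E$ and for $s\le H$, \eqref{eq:R} and \eqref{eq:zeta} give
\[
  |\beta_s-\bar\beta_s|+|\mu_s-\bar\mu_s|=O\bigl(\eps(1+s)\bigr),
  \qquad\text{hence}\qquad
  |R_s-\bar R_s|=O\bigl(\eps(1+s)^2\bigr).
\]
Both $R_s$ and $\bar R_s$ are at least $fs/2-O(1)$, by \eqref{eq:R2} and by periodicity respectively. Since $|e^{-a}-e^{-b}|\le|a-b|e^{-a\wedge b}$, we get
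\[
  \bigl|\mu_se^{-R_s}-\bar\mu_se^{-\bar R_s}\bigr|=O\bigl(\eps(1+s)^2e^{-fs/2}\bigr).
\]
Integration gives $A_t-W=O(\eps+e^{-ft/2})$ for $t\le H$, on $\mathcal E$. So there is a constant $C_3>0$ such that, with $\delta=C_3\eps$,
\begin{equation}\label{eq:A}
  \P\bigl(|A_{t_\pm}-W|>\delta\bigr)=o(1).
\end{equation}

\medskip\noindent\textbf{(2) Extinction.}
For $t\le t_-$, the bound in \eqref{eq:upper} is at most $e^{C_2}(\ln\ln K)K^{(f+C_2\eps)/(f+2C_2\eps)}=o(K)$. By \eqref{eq:agree}, for large $K$ we have $T_\eps^K>t_-$ on $\mathcal G$, and $\mathcal G\cap\{N_{t_-}=0\}\subset F_0$. The first inequality in \eqref{eq:key}, at time $t_-$, yields
\begin{equation}\label{eq:F0}
  \P(F_0)\ge\psi(W)-\delta-o(1).
\end{equation}

\medskip\noindent\textbf{(3) Invasion.}
On $\mathcal G\cap\{N_{t_+}\le K\}$, \eqref{eq:R2} gives $M_{t_+}\le e^{C_2}K^{1-(f-C_2\eps)/(f-2C_2\eps)}=o(1)$, so that $e^{-M_{t_+}/\delta}\ge1-o(1)$. By the last inequality in \eqref{eq:key}, at time $t_+$, this event has probability at most $\psi(W)+2\delta+o(1)$. On the rest of $\mathcal G$, the process $N$ has passed through $\lfloor\eps K\rfloor$ strictly before $t_+$. Then $F_1$ occurs, by \eqref{eq:agree} and Step (2). Hence
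\begin{equation}\label{eq:F1}
  \P(F_1)\ge1-\psi(W)-2\delta-o(1).
\end{equation}

Since $\P(F_0)+\P(F_1)\le1$, the bounds \eqref{eq:F0} and \eqref{eq:F1} place $\P(F_0)$ and $\P(F_1)$ within $2\delta+o(1)$ of $\psi(W)$ and $1-\psi(W)$ respectively. This proves \eqref{eq:ext} and \eqref{eq:inv} with $C_{**}=2C_3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the law of large numbers for density dependent chains \cite[Chapter 11, Theorem 2.1]{EthierKurtz}, $\mathbf Z^K$ converges to $(n^x,0)$ in probability, uniformly on bounded time intervals. The same then holds for $\zeta$. On $\mathcal E$ we have $\mu_se^{-R_s}=O(e^{-fs/2})$ for $s\le H$, so $A_{t_\pm}\to W(x)$ in probability. Thus \eqref{eq:A} holds with $W=W(x)$ and any fixed $\delta>0$. Steps (2) and (3) use nothing else about $W$ and $\delta$, and we conclude by letting $\delta\downarrow0$.
\end{proof}

\end{document}
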